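\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathrm K}
\newcommand{\G}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\title{Exactly flat bands with higher Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that the no-go theorem of Dubail and Read for exactly flat topological bands is false without translation symmetry. For every even $d\geq4$ and every integer $\nu$, we construct a finite-range Hamiltonian on $\Z^d$ whose lowest band is exactly flat, is isolated by a gap, and has top Chern number $\nu$. More generally, every band projection with vanishing first Chern class is a norm limit of such flat bands after empty orbitals are added. The proof iterates a scaling identity for idempotents with Gaussian decay. As consequences, we obtain compactly supported Wannier-type frames for strong topological phases, and exact free Ginsparg--Wilson operators with finitely many auxiliary fields per site.
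\end{abstract}

\tableofcontents

\section{Introduction}

A Landau level is an energy band of zero width which carries a non-zero Chern number. On a lattice, any gapped band can be made exactly flat by using its spectral projection as the Hamiltonian, but the hopping then has infinite range in general. Kapit and Mueller \cite{KM10} found a flat Chern band whose hopping decays like a Gaussian. One therefore asks whether a topological band can be exactly flat when the range of the hopping is strictly finite. The same question governs the existence of compactly supported Wannier-type functions.

For periodic systems the answer is negative. Chen--Mazaheri--Seidel--Tang \cite{CMST14} proved this in dimension two. The theorem of Dubail and Read \cite{DR15,Rea17} covers every dimension: the Bloch bundle of an isolated flat band of a periodic finite-range Hamiltonian is stably trivial. In particular, it excludes flat bands in the four-dimensional quantum Hall phases \cite{QHZ08}, whose invariant is the second Chern number. The proofs rest on the algebra of Laurent polynomials, and hence on the Fourier transform.

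The known ways around this theorem give up one of the physical requirements. The models of Scaffidi--Simon \cite{SS14} have finite size, and the flat bands of Li--Wang--Lin--Wang--Song \cite{LWL26} touch other bands. The results which weaken periodicity point towards a general prohibition. Sathe and Roy \cite{SR23} proved, without translation symmetry, that the Chern numbers of a two-dimensional finite-range Hamiltonian vanish if \emph{all} of its bands are flat. Bachmann--Du--Fraas \cite{BDF26} gave a proof of the vanishing of the Hall conductance for periodic frustration-free free fermions whose central argument does not need periodicity. These works leave open whether the theorem of Dubail and Read holds for an isolated flat band of a non-periodic Hamiltonian.

The question has a natural formulation in Kubota's theory of controlled topological phases \cite{Kub17}. There a Hamiltonian is only assumed to have finite propagation, and its phase is a class in the $\K$-theory of the uniform Roe algebra. The top Chern number extends to a \emph{bulk index} which is a coarse invariant. Thus a strong phase does not depend on the lattice which carries it, and it can be moved to a lattice as sparse as we like.

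In this paper, we work in this framework and answer the question in the negative. Let $P$ be a band projection on $\Z^d$ with vanishing first Chern class, or any projection in the same controlled phase. We show that, after adding finitely many empty orbitals per site, $P$ is a norm limit of projections onto isolated flat bands of finite-range Hamiltonians (Theorem \ref{thm:main}). In particular, for even $d\geq4$ every integer is the bulk index of such a band (Corollary \ref{cor:index}).

First, we reduce the problem to finding an idempotent which is \emph{rational}, that is, a Schur complement of a finite-range operator. Next, we represent the phase by an idempotent $F$ with Gaussian decay which is exactly conjugate to its own copy on the lattice $2\Z^d$, up to trivial bands (Corollary \ref{cor:RG}). This resembles coarse invariance, but with estimates. A finite-range truncation of $F$ fails to be idempotent, and the conjugation lets us correct this failure on sparser and sparser lattices. The $n$-th correction lives on $2^n\Z^d$, has range of order $R4^n$, and has norm at most $C\exp(-cR^24^n)$. It is small enough to be transmitted along exponentially damped chains of auxiliary orbitals. It is also sparse enough that, for $d\geq4$, the chains of all scales fit into the lattice with boundedly many orbitals per site (Theorem \ref{thm:rat}).

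Several ingredients have precedents. Moving a state to coarser lattices is the principle of entanglement renormalization \cite{Vid07}; for Chern insulators see \cite{SM16,LM19,CXWP26}. Laying out all scales in one lattice with bounded congestion is an idea of Barthel--Kliesch--Eisert \cite{BKE10}. Linearization of rational expressions is classical \cite{Coh85}, and vector bundles of finite order of growth go back to Cornalba--Griffiths \cite{CG75}. Lemma \ref{lem:steps} is a version of block convolution \cite{Sto66}. The new points are the Gaussian scaling identity and its use to turn an infinite renormalization scheme into a single finite-range operator with a spectral gap.

Our examples have many orbitals per site and are not proposed as models of materials. We do not treat classes with non-zero first Chern class, nor the three-dimensional $\Z_2$ insulator (see Remark \ref{remk:conc}).

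\section{Preliminaries}

\subsection{Controlled and rational operators}
Throughout this paper, $|x|$ is the maximum norm on $\Z^d$ and $\Hi(N):=\ell^2(\Z^d;\C^N)$. A projection is a self-adjoint idempotent.

\subsubsection{Controlled phases}
A bounded operator $X\colon\Hi(N)\to\Hi(N')$ has \emph{propagation} at most $r$ if $X_{xy}=0$ for $|x-y|>r$. It is \emph{controlled} if this holds for some $r$, and \emph{on-site} if it holds for $r=0$. The norm closure of the controlled operators on $\Hi(N)$ is $M_N(C^*_u(\Z^d))$, where $C^*_u(\Z^d)$ is the uniform Roe algebra. Following \cite[Section 3]{Kub17}, the \emph{controlled phase} of a projection in this algebra is its class in $\K_0(C^*_u(\Z^d))$ modulo the classes of on-site projections.

A translation-invariant idempotent in $M_N(C^*_u(\Z^d))$ is a continuous idempotent-valued function on $\T^d=\mathbb R^d/\Z^d$. Its range is its \emph{Bloch bundle}. For even $d$, the inclusion into the Roe algebra induces the bulk index
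\[
\ind\colon\K_0(C^*_u(\Z^d))\to\Z .
\]
On a Bloch bundle $V$ it equals $\int_{\T^d}\ch(V)$, for a suitable orientation \cite[Sections 2.3 and 4]{Kub17}. For $d=4$ and $c_1(V)=0$, this is the second Chern number up to sign.

For an idempotent $E$, we write $P_E$ for the projection onto its range. We have $(E+E^*-1)^2=1+(E-E^*)^*(E-E^*)\geq1$ and $P_E(E+E^*-1)=E$. Hence
\begin{equation}\label{form:range}
P_E=E(E+E^*-1)^{-1},
\end{equation}
and $P_E$ depends continuously on $E$ in norm.

\subsubsection{Rational operators}
\begin{defn}
An operator $X\colon\Hi(N_1)\to\Hi(N_2)$ is \emph{rational} if
\[
X=D+\beta S^{-1}\alpha,
\]
where $D,\alpha,\beta,S$ are controlled and $S$ has a bounded inverse on $\Hi(N')$ for some finite $N'$.
\end{defn}

A rational operator on $\Hi(N)$ belongs to $M_N(C^*_u(\Z^d))$, because $\mathrm C^*$-algebras are closed under inverses.

\begin{lem}\label{lem:rat}
Rational operators are closed under sums, direct sums, products and adjoints. The inverse of an invertible rational operator is rational. If $X$ is rational on $\Z^d$, then $X\otimes1$ is rational on $\Z^d\times\Z^{d'}$.
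\end{lem}

\begin{proof}
Only products and inverses need comment. If $X_i=D_i+\beta_iS_i^{-1}\alpha_i$, then
\[
X_1X_2=D_1D_2+\begin{pmatrix}\beta_1&D_1\beta_2\end{pmatrix}
\begin{pmatrix}S_1&-\alpha_1\beta_2\\0&S_2\end{pmatrix}^{-1}
\begin{pmatrix}\alpha_1D_2\\ \alpha_2\end{pmatrix}.
\]
The operator $X=D+\beta S^{-1}\alpha$ is the Schur complement of $S$ in the controlled operator $\left(\begin{smallmatrix}D&\beta\\-\alpha&S\end{smallmatrix}\right)$. If $X$ is invertible, so is this matrix, and $X^{-1}$ is the upper left corner of its inverse.
\end{proof}

\subsection{Idempotents with Gaussian decay}
Let $\G_d$ be the convolution ring of functions $f\colon\Z^d\to\C$ such that $|f(x)|\leq Ce^{-c|x|^2}$ for some $C,c>0$. We regard $M_N(\G_d)$ as a ring of translation-invariant operators on $\Hi(N)$.

We say that an entire function $\phi$ on $\C^d$ has \emph{order two} if $|\phi(k)|\leq Ce^{b\|k\|^2}$ for some $C,b>0$, where $\|k\|$ is the Euclidean norm. The Fourier transform $f\mapsto\sum_xf(x)e^{2\pi ik\cdot x}$ identifies $\G_d$ with the ring of $\Z^d$-periodic entire functions of order two. One inclusion follows by completing the square. For the other, shift the contour in the integral for the $x$-th Fourier coefficient by a small imaginary multiple of $x$.

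\subsubsection{Coarse graining}
We identify $\Hi(N)$ with $\Hi(2^dN)$ by
\[
\psi\mapsto\big(\psi(2x+\epsilon)\big)_{\epsilon\in\{0,1\}^d},
\]
listing $\epsilon=0$ first. This gives ring homomorphisms $\rho\colon M_N(\G_d)\to M_{2^dN}(\G_d)$, and hence an endomorphism $\rho$ of the algebraic $\K$-group $\K_0(\G_d)$. It satisfies $\rho[1]=2^d[1]$.

In terms of modules, let $\G_d'\subset\G_d$ be the subring of functions supported on $2\Z^d$. Their Fourier transforms are the functions $u(2k)$ with $u\in\G_d$, so that $\G_d'\cong\G_d$ by dilation. The ring $\G_d$ is a free $\G'_d$-module of rank $2^d$, and $\rho$ is restriction of scalars to $\G_d'$.

The tensor product of idempotents defines a product $\K_0(\G_a)\times\K_0(\G_b)\to\K_0(\G_{a+b})$. Since $\rho(e\otimes f)$ and $\rho(e)\otimes\rho(f)$ differ by a permutation of indices, $\rho$ is multiplicative for this product.

\subsubsection{A scale-invariant class}
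\begin{prp}\label{prp:theta}
There is an idempotent $e\in M_2(\G_2)$ whose Bloch bundle is a line bundle of Chern number $\pm1$, such that $\xi:=[e]-[1]\in\K_0(\G_2)$ satisfies $\rho(\xi)=\xi$.
\end{prp}

\begin{proof}
We use the complex coordinates $w:=k_1+ik_2$ and $\tilde w:=k_1-ik_2$ on $\C^2$. Translation by $\Z^2$ becomes $(w,\tilde w)\mapsto(w+m,\tilde w+\bar m)$ with $m\in\Z[i]$. Let $\sigma$ and $\zeta=\sigma'/\sigma$ be the Weierstrass functions of the lattice $\Z[i]$ \cite[Chapter XX]{WW27}. Thus $\sigma$ has order two, its zeros are simple and are the points of $\Z[i]$, and $\sigma'(0)=1$. The symmetry $\zeta(iw)=-i\zeta(w)$ and Legendre's relation give $\zeta(w+m)=\zeta(w)+\pi\bar m$.

Let $\phi$ be entire with $|\phi(k)|\leq Ce^{b\|k\|^2}$. We choose $a>b$ and set
\[
\Sigma\phi:=\sum_{m\in\Z[i]}\phi(w+m,\tilde w+\bar m)\,e^{-a(w+m)(\tilde w+\bar m)}.
\]
Since $w\tilde w=k_1^2+k_2^2$, the $m$-th term at $k=p+iy$ is bounded by
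\[
C\exp\big(-(a-b)\|p+m\|^2+(a+b)\|y\|^2\big).
\]
Hence $\Sigma\phi\in\G_2$.

Let $\mathcal E$ be the ring of entire functions of order two in the variable $\tilde w$. Let $r\colon\G_2\to\mathcal E$ be restriction to the line $w=0$, and set $I:=\ker r$. For $f\in\mathcal E$ we have
\[
r\big(\Sigma(f(\tilde w)\sigma(w)/w)\big)=f,
\]
because the terms with $m\neq0$ vanish on this line. So $r$ is surjective. The line and the ring $\mathcal E$ are invariant under dilations, so the restriction of $r$ to $\G_2'$ is also surjective. Its kernel $I'$ is the dilated copy of $I$.

Next we show that $I$ is a finitely generated projective module. The function
\[
g:=\zeta(w)-\pi\tilde w
\]
is $\Z^2$-periodic and meromorphic, with simple poles along the lines $w=m$. Every $f\in I$ vanishes on all these lines by periodicity, so $gf$ is entire. We have $|g|\leq C(1+\|k\|)$ wherever $\mathrm{dist}(w,\Z[i])\geq1/4$. The maximum principle in $w$ on the remaining discs shows that $gf$ has order two. Thus $gI\subset\G_2$.

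Set $v:=\Sigma(\sigma(w)^2/w)$. Near the line $w=0$, the term $m=0$ is $w+O(w^2)$ and the sum of the other terms is $O(w^2)$. Therefore $v\in I$ and $r(gv)=1$, so that $u:=1-gv\in I$. Since $u+gv=1$, the matrix
\[
e:=\begin{pmatrix}1\\ g\end{pmatrix}\begin{pmatrix}u&v\end{pmatrix}
=\begin{pmatrix}u&v\\ gu&gv\end{pmatrix}\in M_2(\G_2)
\]
is an idempotent of trace $1$. Its image in $\G_2^2$ is $\{(f,gf)\mid f\in I\}\cong I$.

On the real torus, $g$ has only one pole, at $k=0$, and there $1/g=w+O(|w|^2)$. The Bloch bundle of $e$ is the pull-back of the tautological bundle under $k\mapsto[1:g(k)]\in\C P^1$. The point $\infty$ is a regular value of this map with one preimage, so the Chern number is $\pm1$.

Finally, we have two exact sequences of $\G_2'$-modules with free middle terms,
\[
0\to I\to\G_2\to\mathcal E\to0,\qquad 0\to I'\to\G_2'\to\mathcal E\to0 .
\]
Schanuel's lemma gives $I\oplus\G_2'\cong I'\oplus\G_2$. This says that $\rho[e]+[1]=[e]+4[1]$, which is $\rho(\xi)=\xi$.
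\end{proof}

For $d=2m$, we write $\xi^m\in\K_0(\G_d)$ for the $m$-fold product of $\xi$. It is fixed by $\rho$, and its Chern character on $\T^d$ is $\pm dk_1\wedge\dots\wedge dk_d$. An \emph{elementary} matrix is one which differs from the identity in a single off-diagonal entry.

\begin{cor}\label{cor:RG}
Let $d=2m$. There is an idempotent $F\in M_N(\G_d)$ with $[F]\in\xi^m+\Z[1]$ and
\begin{equation}\label{form:RG}
\rho(F)=T(F\oplus p)T^{-1},
\end{equation}
where $p$ is a constant diagonal projection and $T$ is a finite product of permutation matrices and elementary matrices over $\G_d$.
\end{cor}

\begin{proof}
Choose an idempotent $F^\circ$ with $[F^\circ]=\xi^m+r[1]$ and $r\geq0$. Set $r':=(2^d-1)r$, so that $[\rho(F^\circ)]=[F^\circ]+r'[1]$. Stably isomorphic idempotents become similar after adding identity and zero blocks. Hence, for suitable $a,b,b'$, the matrices
\[
\rho(F^\circ)\oplus1_a\oplus0_b\quad\text{and}\quad F^\circ\oplus1_{a+r'}\oplus0_{b'}
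\]
are conjugate by an invertible matrix $W$. After enlarging $b$ and $b'$, we may replace $W$ by $W\oplus W^{-1}$. This is a product of elementary matrices by Whitehead's lemma \cite[Section III.1]{Wei13}.

Set $F:=F^\circ\oplus1_a\oplus0_b$. Up to a permutation, $\rho(F)$ is $\rho(F^\circ)\oplus1_{2^da}\oplus0_{2^db}$. It is therefore conjugate, by a matrix of the required form, to
\[
F^\circ\oplus1_{2^da+r'}\oplus0_{(2^d-1)b+b'} .
\]
Since $b'\geq b$, this is $F\oplus p$ up to a permutation.
\end{proof}

\subsection{Factorization of convolutions}
Fix $d$ and $N$, and set $q:=2^{2d+1}N$. A \emph{step} is an operator on $\Hi(q)$ of propagation at most $2$ whose matrix entries have modulus at most $1$. Steps need not be translation invariant. We regard $\Hi(N)$ as a subspace of $\Hi(q)$.

\begin{lem}\label{lem:steps}
Let $X$ be an operator on $\Hi(N)$ which commutes with the translations by $2\Z^d$. Assume that $\|X\|\leq1$ and that $X$ has propagation at most $r$, where $r\geq1$ is an integer. Then $X\oplus0$ is a product of at most $C_dr$ steps, where $C_d$ depends only on $d$.
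\end{lem}

\begin{proof}
The first step gathers the values at the sites $2x+\epsilon$ at the site $2x$, and the last step distributes them again. After identifying $2\Z^d$ with $\Z^d$, we may therefore assume that $X$ is a convolution on $\Hi(N_1)$ with $N_1=2^dN$. We must then use factors of propagation at most $1$, and we have $2^{d+1}$ copies of $\Hi(N_1)$ at our disposal.

For each $\epsilon\in\{0,1\}^d$, partition $\Z^d$ into the cubes $2r\epsilon+4rz+[0,4r)^d$ with $z\in\Z^d$. We call $2r\epsilon+4rz+[r,3r)^d$ the core of such a cube. As $\epsilon$ and $z$ vary, the cores partition $\Z^d$. Let $\chi_\epsilon$ be the projection onto the union of the cores of type $\epsilon$. Let $X_\epsilon$ act on each cube of type $\epsilon$ as the cyclic convolution on $(\Z/4r)^d$ with the kernel of $X$. On a core, cyclic and ordinary convolution agree. Hence
\[
X=\sum\nolimits_\epsilon\chi_\epsilon X_\epsilon,\qquad
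X_\epsilon=\Phi_1^*\cdots\Phi_d^*\,\hat X\,\Phi_d\cdots\Phi_1 .
\]
Here $\Phi_a$ is the unitary discrete Fourier transform in the $a$-th coordinate on each cube. The operator $\hat X$ is on-site, and its blocks are values of the symbol of $X$, so they have norm at most $1$.

Each $\Phi_a$ or $\Phi_a^*$ has the form $\sum_{|j|<4r}D_jU^j$, where $U$ is the unit shift in the $a$-th direction and the $D_j$ are diagonal with entries of modulus at most $1$. We apply it with two copies of $\Hi(N_1)$. Start from $(\psi,0)$ and apply $U^{-1}$ to the first component $4r$ times. Then apply
\[
(\psi_1,\psi_2)\mapsto(U\psi_1,\ \psi_2+D_jU\psi_1)
\]
for $j=-4r+1,\dots,4r-1$ in turn, and finally $(\psi_1,\psi_2)\mapsto(\psi_2,0)$. This takes $12r$ factors. The $2^d$ operators $X_\epsilon$ are applied in parallel. One on-site factor copies the input at the beginning, and one forms the sum at the end.
\end{proof}

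\section{Rational topological phases}
In this section, we show that the phases with vanishing first Chern class contain rational projections.

\begin{defn}
We write $\K^{\mathrm{rat}}(\Z^d)$ for the subgroup of $\K_0(C^*_u(\Z^d))$ consisting of the differences of classes of rational idempotents.
\end{defn}

It contains the classes of all on-site projections. Membership of this subgroup is the only obstruction to approximation.

\begin{prp}\label{prp:dense}
Let $P\in M_N(C^*_u(\Z^d))$ be a projection with $[P]\in\K^{\mathrm{rat}}(\Z^d)$. Then $P$ is a norm limit of rational projections on $\Hi(N)$.
\end{prp}

\begin{proof}
Write $[P]=[E_1]-[E_2]$ with rational idempotents $E_i$, so that $[P\oplus1]=[E_1\oplus(1-E_2)]$. After adding identity and zero blocks, we obtain $P\oplus p=WEW^{-1}$. Here $p$ is a constant projection, $E$ is a rational idempotent, and $W$ is an invertible matrix over $C^*_u(\Z^d)$. Approximate $W$ by a controlled operator $W'$. By Lemma \ref{lem:rat},
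\[
s=\begin{pmatrix}s_{11}&s_{12}\\ s_{21}&s_{22}\end{pmatrix}:=2W'EW'^{-1}-1
\]
is a rational involution. It is as close as we like to $(2P-1)\oplus j$, where $j:=2p-1$. In particular, $s_{22}+j$ is invertible, and
\[
s':=s_{11}-s_{12}(s_{22}+j)^{-1}s_{21}
\]
is rational and close to $2P-1$.

We have $s'\psi=\psi'$ if and only if $s(\psi,\eta)=(\psi',-j\eta)$ for some $\eta$. This relation between $\psi$ and $\psi'$ is symmetric, because $s^2=1$ and $j^2=1$. Hence $s'^2=1$. The range projection of $(1+s')/2$ is rational and close to $P$, by (\ref{form:range}) and Lemma \ref{lem:rat}.
\end{proof}

\begin{thm}\label{thm:rat}
Let $d\geq4$ be even. The idempotent $F$ of Corollary \ref{cor:RG} is a norm limit of rational idempotents.
\end{thm}

\begin{proof}
Let $R$ be a large integer. The positive constants $C,c,a,\theta$ below depend on $F$, $T$ and $d$, but not on $R$ or $n$.

\smallskip\noindent\emph{Step 1: corrections on sparse lattices.}
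For $f\in\G_d$, let $f^{[r]}$ be its truncation to $|x|\leq r$. Define $F^{[r]}$ entrywise. Define $T^{[r]}$ by truncating the off-diagonal entry of each elementary factor of $T$. Truncated elementary matrices are again elementary. Hence $T^{[r]}$ is invertible, and both $T^{[r]}$ and its inverse have propagation at most $Cr$ and norm at most $C$. The operators $F^{[r]}$ and $(T^{[r]})^{\pm1}$ differ from $F$ and $T^{\pm1}$ by at most $Ce^{-cr^2}$ in norm.

Set $\Gamma_n:=2^n\Z^d$, $\Hi_n:=\ell^2(\Gamma_n;\C^N)\subset\Hi_0$ and $R_n:=2^nR$. By dilation, we identify $\Hi_n$ with $\Hi(N)$, and hence with $\Hi(2^dN)$. Under the second identification, $\Hi_{n+1}$ corresponds to the first $N$ components. Let $F_n$ and $T_n$ be the copies of $F^{[R_n]}$ and $T^{[R_n]}$ on $\Hi_n$. Let $p_n$ be the copy of $p$ on $\Hi_n\ominus\Hi_{n+1}$, and let $\chi_n$ be the projection onto $\Hi_n$. We define three operators on $\Hi_n$:
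\[
A_n:=T_n\chi_{n+1},\qquad B_n:=\chi_{n+1}T_n^{-1},\qquad
\Delta_n:=T_n(F_{n+1}\oplus p_n)T_n^{-1}-F_n .
\]
They commute with the translations by $\Gamma_{n+1}$, and they have propagation at most $CR_n$ in units of $2^n$. By (\ref{form:RG}),
\begin{equation}\label{form:norms}
\|A_n\|,\ \|B_n\|\leq a,\qquad
\|\Delta_n\|\leq\varepsilon_n:=C\exp(-cR^24^n).
\end{equation}

Extend each $T_n$ by the identity on $\Hi_0\ominus\Hi_n$. Set $U_n:=T_0\cdots T_{n-1}$ and
\[
E_n:=U_n(F_n\oplus p_{n-1}\oplus\dots\oplus p_0)U_n^{-1}.
\]
Then $E_0=F_0$ and
\[
E_{n+1}-E_n=U_n(\Delta_n\oplus0)U_n^{-1}=A_0\cdots A_{n-1}\Delta_nB_{n-1}\cdots B_0 .
\]
By (\ref{form:norms}), $E_n$ converges in norm to
\begin{equation}\label{form:E}
E:=F_0+\sum_{n\geq0}A_0\cdots A_{n-1}\Delta_nB_{n-1}\cdots B_0,
\end{equation}
and $\|E-F\|\to0$ as $R\to\infty$. Moreover,
\[
\|E_n^2-E_n\|\leq C^{2n}\|F_n^2-F_n\|\to0\qquad(n\to\infty),
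\]
so $E$ is exactly idempotent. It remains to show that $E$ is rational when $R$ is large.

\smallskip\noindent\emph{Step 2: a weighted graph.}
We apply Lemma \ref{lem:steps} on $\Gamma_n$ to $A_n/a$, $B_n/a$ and $\Delta_n/\varepsilon_n$. After inserting identity steps, each of them is a product $Y_{\ell_n}\cdots Y_1$ of exactly $\ell_n:=2^{n+1}\ell$ steps on $\ell^2(\Gamma_n;\C^q)$. Here $\ell\leq CR$ is a positive integer independent of $n$.

To each of these three products we associate a \emph{chain of level $n$}. It is a directed graph with layers $j=0,\dots,\ell_n$, each of which is a copy of $\Gamma_n\times\{1,\dots,q\}$. Every non-zero entry of $Y_j$ gives an edge from layer $j-1$ to layer $j$, weighted by that entry.

For $n\geq1$, we join the chains by \emph{links of level $n$}. These are edges of weight $1$ between vertices with the same label $(x,i)$, where $x\in\Gamma_n$. They run
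\begin{itemize}
\item from the last layer of $B_{n-1}$ to the first layers of $B_n$ and $\Delta_n$,
\item from the last layers of $\Delta_n$ and $A_n$ to the first layer of $A_{n-1}$.
\end{itemize}
The first layers of $B_0$ and $\Delta_0$ are the inputs, and the last layers of $\Delta_0$ and $A_0$ are the outputs.

A directed path from an input to an output passes through the chains
\[
B_0,\ \dots,\ B_{n-1},\ \Delta_n,\ A_{n-1},\ \dots,\ A_0
\]
for exactly one $n$. The sum of the weights of these paths gives the $n$-th term of (\ref{form:E}), divided by $a^{2n}\varepsilon_n$. All weights have modulus at most $1$. All in-degrees and out-degrees are at most $q':=5^dq+2$.

\smallskip\noindent\emph{Step 3: placing the graph in $\Z^d$.}
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\Z^d$, and let $\mathbf 1$ be their sum. Set
\[
t_0:=0,\qquad t_n:=2^{n-1}(\mathbf e_1+\mathbf e_3)\ \ (n\geq1),\qquad
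\tau_n(j):=\mathrm{dist}(j,2^{n+1}\Z).
\]
We place the vertex $(x,i)$ in layer $j$ of a chain of level $n$ at the site
\[
x+t_n+\tau_n(j)\mathbf 1 .
\]
Note that $\tau_n(0)=\tau_n(\ell_n)=0$ and $|\tau_n(j)-\tau_n(j-1)|=1$. Let $L_{n,j}\subset\Z^d$ be the union of the coordinate lines through the points of $\Gamma_n+t_n+\tau_n(j)\mathbf 1$.

Next we give each edge a \emph{route}, that is, a sequence of moves of length $1$ from its initial site to its final site. An edge from $(x,i)$ in layer $j-1$ to $(x',i')$ in layer $j$ first follows $L_{n,j-1}$, changing $x$ into $x'$ one coordinate at a time. It then makes a single move by $\pm\mathbf 1$. A link of level $n$ joins the sites $x+t_{n-1}$ and $x+t_n$. Starting from the former, its route runs first in the direction $\mathbf e_1$ and then in the direction $\mathbf e_3$, and it is reversed if necessary. Every route of level $n$ has at least one and at most $\lambda_n:=3d\,2^n$ moves.

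We claim that the number of vertices and routes meeting a site $z$ is bounded independently of $z$. For fixed $n$ and $j$, the edges from layer $j-1$ to layer $j$ start on a translate of $\Gamma_n$, have bounded multiplicity, and have routes of length at most $\lambda_n$. So at most $C$ of them meet $z$, and none does unless $z\in L_{n,j-1}\cup L_{n,j}$. The vertices of layer $j$ lie in $L_{n,j}$. Hence, for the chains, it suffices to count the pairs $(n,j)$ with $z\in L_{n,j}$.

If $z\in L_{n,j}$, then all but at most one of the coordinates of $z-t_n$ are congruent to $\tau_n(j)$ modulo $2^n$. This has two consequences.
\begin{itemize}
\item For fixed $n$, the site $z$ determines $\tau_n(j)$ modulo $2^n$. This leaves at most $2\ell+1$ values of $j$.
\item If $n\geq1$, then $z_1-z_2$ or $z_3-z_4$ is an odd multiple of $2^{n-1}$. This leaves at most two values of $n\geq1$.
\end{itemize}
Similarly, at most $C$ links of a fixed level meet $z$. On the route of a link of level $n\geq2$, either $z_3-z_4$ is an odd multiple of $2^{n-2}$, or $z_1-z_2$ is an odd multiple of $2^{n-1}$. This again leaves at most two values of $n\geq2$, and the claim follows.

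\smallskip\noindent\emph{Step 4: damping.}
Set $\theta:=1/(2q')$. We multiply the weight of every edge of level $n$, including the links, by $\theta^{\lambda_n}$. The weight of every path through $\Delta_n$ is then multiplied by the same factor $\theta^{\Lambda_n}$, where
\[
\Lambda_n=\ell_n\lambda_n+2\sum_{j<n}\ell_j\lambda_j+2\sum_{j=1}^n\lambda_j\leq CR4^n .
\]
To compensate, we multiply the weights in the first step of $\Delta_n$ by
\[
\kappa_n:=a^{2n}\varepsilon_n\theta^{-\Lambda_n}\leq\exp\big(CR4^n-cR^24^n\big).
\]
If $R$ is large, then $\kappa_n\leq1$ for all $n$. Now the sum over the paths through $\Delta_n$ is exactly the $n$-th term of (\ref{form:E}), and every edge of level $n$ has weight of modulus at most $\theta^{\lambda_n}$.

Finally, we subdivide each edge along its route. An edge of weight $\omega$ whose route has $s\leq\lambda_n$ moves is replaced by $s$ edges with weights $\theta,\dots,\theta,\omega\theta^{1-s}$. This does not change the weights of the paths. All new weights have modulus at most $\theta$, and all degrees are still at most $q'$.

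By Step 3, the new graph has at most $N'$ vertices at each site, for some finite $N'$. Its weighted adjacency matrix is therefore an operator $M$ on $\Hi(N')$ of propagation at most $1$, where we put $M=0$ on unused components. By Schur's test, $M$ and its entrywise absolute value have norm at most $q'\theta=1/2$.

Let $\alpha\colon\Hi_0\to\Hi(N')$ copy a vector into the two input layers. Let $\beta\colon\Hi(N')\to\Hi_0$ add the first $N$ components of the two output layers. Both operators are on-site. The entries of $\beta(1-M)^{-1}\alpha=\sum_k\beta M^k\alpha$ are absolutely convergent sums over paths. Grouping the paths according to $n$, we obtain
\[
E=F_0+\beta(1-M)^{-1}\alpha .
\]
Thus $E$ is rational.
\end{proof}

\begin{remk}
The part of the graph of level at most $n$ is periodic. By Step 3, the higher levels meet only a set of sites of density $O(2^{-n})$. So the operator $M$ is periodic up to a set of arbitrarily small density.
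\end{remk}

\begin{cor}\label{cor:c1}
Let $V$ be a Bloch bundle on $\T^d$ with $c_1(V)=0$, where $d$ is arbitrary. Then its class in $\K_0(C^*_u(\Z^d))$ belongs to $\K^{\mathrm{rat}}(\Z^d)$.
\end{cor}

\begin{proof}
For $J\subset\{1,\dots,d\}$ with $|J|=2m>0$, let $\xi_J\in\K^0(\T^d)$ be the pull-back of $\xi^m$ under the projection $\T^d\to\T^J$. The Chern character is an isomorphism $\K^0(\T^d)\to H^{\mathrm{even}}(\T^d;\Z)$, and $\ch(\xi_J)=\pm\bigwedge_{a\in J}dk_a$. Hence $[V]$ is an integral combination of $[1]$ and the $\xi_J$ with $|J|\geq4$.

Up to a multiple of $[1]$, the class $\xi_J$ is represented by $F\otimes1$ on $\Z^J\times\Z^{J^c}$. By Theorem \ref{thm:rat} and Lemma \ref{lem:rat}, this is a norm limit of rational idempotents. Sufficiently close idempotents have the same class in $\K_0$.
\end{proof}

\section{Exactly flat bands}
In this section, we pass from rational idempotents to finite-range Hamiltonians.

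\begin{defn}
A projection on $\Hi(N)$ is a \emph{flat band} if it is the projection onto the kernel of a controlled self-adjoint operator $H$ whose spectrum is contained in $\{0\}\cup[1,\infty)$.
\end{defn}

By functional calculus, a flat band belongs to $M_N(C^*_u(\Z^d))$. It therefore has a controlled phase and, for even $d$, a bulk index.

\begin{lem}\label{lem:flat}
Let $E=D+\beta S^{-1}\alpha$ be a rational idempotent on $\Hi(N)$, where $S$ acts on $\Hi(N')$. Then $P_E\oplus0$ is a norm limit of flat bands on $\Hi(N+N')$.
\end{lem}

\begin{proof}
For $t>0$, consider the controlled operator
\[
Z_t:=\begin{pmatrix}1-D&-t^{-1}\beta\\ -t\alpha&S\end{pmatrix}
=\begin{pmatrix}1&-t^{-1}\beta S^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}1-E&0\\0&S\end{pmatrix}
\begin{pmatrix}1&0\\-tS^{-1}\alpha&1\end{pmatrix}.
\]
The outer factors are invertible and the middle factor has closed range. Hence $Z_t$ has closed range, and a suitable positive multiple $H_t$ of $Z_t^*Z_t$ has spectrum in $\{0\}\cup[1,\infty)$. Its kernel is the range of the idempotent $G_t(E\oplus0)G_t^{-1}$, where
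\[
G_t:=\begin{pmatrix}1&0\\ tS^{-1}\alpha&1\end{pmatrix}.
\]
As $t\to0$, we have $G_t\to1$. By (\ref{form:range}), the projection onto $\ker H_t$ tends to $P_E\oplus0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $P\in M_N(C^*_u(\Z^d))$ be a projection in the controlled phase of a Bloch bundle with vanishing first Chern class. For every $\varepsilon>0$, there are an integer $N'$ and a flat band $Q$ on $\Hi(N+N')$ such that
\[
\|Q-P\oplus0\|<\varepsilon .
\]
\end{thm}

\begin{proof}
By Corollary \ref{cor:c1}, we have $[P]\in\K^{\mathrm{rat}}(\Z^d)$. Proposition \ref{prp:dense} gives a rational projection within $\varepsilon/2$ of $P$. We apply Lemma \ref{lem:flat} to it.
\end{proof}

\begin{cor}\label{cor:index}
For every even $d\geq4$ and every $\nu\in\Z$, there is a finite-range Hamiltonian on $\Z^d$, with finitely many orbitals per site, whose lowest band is exactly flat, is isolated, and has bulk index $\nu$.
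\end{cor}

\begin{proof}
Choose a non-zero Bloch bundle whose class lies in $\pm\nu\xi^{d/2}+\Z[1]$, with the sign for which its index is $\nu$. Its first Chern class vanishes because $d\geq4$. Apply Theorem \ref{thm:main} with $\varepsilon<1$, so that $Q$ and $P\oplus0$ have the same class in $\K_0$.
\end{proof}

By \cite{DR15,Rea17}, such a Hamiltonian cannot be periodic, with any period, when $\nu\neq0$.

\begin{exmp}
Let $H$ be a Hamiltonian as in Corollary \ref{cor:index} with index $-\nu$. Let $r$ be its propagation and $Q$ its flat band. Then $1-Q$ has index $\nu$. The vectors $w_{x,i}:=H\delta_{x,i}$ lie in the range of $1-Q$, and $w_{x,i}$ is supported within distance $r$ of $x$. For $\psi$ in this range, we have
\[
\|\psi\|^2\leq\|H\psi\|^2=\sum\nolimits_{x,i}|\langle w_{x,i},\psi\rangle|^2\leq\|H\|^2\|\psi\|^2 .
\]
Thus a band with arbitrary bulk index can be spanned by a frame of Wannier-type functions with uniformly bounded supports. For periodic frames this is impossible unless the index vanishes \cite{DR15,Rea17}.
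\end{exmp}

\begin{exmp}
Let $d=4$, and consider the free Hermitian Wilson--Dirac operator
\[
H_W(k)=\gamma_5\Big(i\sum\nolimits_a\gamma_a\sin2\pi k_a+\sum\nolimits_a(1-\cos2\pi k_a)-1\Big)
\]
on $\Hi(4)$. Its negative spectral bundle is the pull-back of a spinor bundle under a map $\T^4\to S^4$ of degree $\pm1$. So it has $c_1=0$ and index $\pm1$. Let $P$ be the corresponding projection. The overlap operator of Neuberger \cite{Neu98} is $1+\gamma_5(1-2P)$.

By Corollary \ref{cor:c1} and Proposition \ref{prp:dense}, there are rational projections $P'$ on $\Hi(4)$ arbitrarily close to $P$. Since $(1-2P')^2=1$, the operator $D':=1+\gamma_5(1-2P')$ satisfies the Ginsparg--Wilson relation
\[
\gamma_5D'+D'\gamma_5=D'\gamma_5D'
\]
exactly. It is also rational. In other words, it arises from a finite-range action by integrating out finitely many auxiliary fields per site whose own operator is invertible. No periodic action has this property in the phase of $P$, since Lemma \ref{lem:flat} would turn it into a periodic flat band of non-zero index. For the corresponding obstruction without auxiliary fields, see \cite{Hor98}. We make no claim in the presence of a gauge field.
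\end{exmp}

\begin{remk}\label{remk:conc}
We conclude with the role of the dimension. Level $n$ of the construction consists of about $R2^n$ steps, and each of them occupies a grid of density about $2^{-n(d-1)}$. The total density of auxiliary orbitals is therefore of the order
\[
R\sum\nolimits_n2^{-n(d-2)} .
\]
This series diverges for $d=2$, so the method does not apply to the class $\xi$ itself, and Theorem \ref{thm:main} says nothing about bundles with $c_1\neq0$. For $d=3$ the series converges. However, we have not found a time-reversal invariant analogue of Proposition \ref{prp:theta} for the strong $\Z_2$ insulator, and we leave that case open.
\end{remk}

\begin{thebibliography}{CXWP26}

\bibitem[BDF26]{BDF26} S. Bachmann, Z. Du and M. Fraas, \emph{Free Fermion frustration-free models have zero Hall conductance}, arXiv:2610.21172.

\bibitem[BKE10]{BKE10} T. Barthel, M. Kliesch and J. Eisert, \emph{Real-space renormalization yields finite correlations}, Phys. Rev. Lett. \textbf{105} (2010), 010502.

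\bibitem[CG75]{CG75} M. Cornalba and P. Griffiths, \emph{Analytic cycles and vector bundles on non-compact algebraic varieties}, Invent. Math. \textbf{28} (1975), 1--106.

\bibitem[CMST14]{CMST14} L. Chen, T. Mazaheri, A. Seidel and X. Tang, \emph{The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models}, J. Phys. A \textbf{47} (2014), 152001.

\bibitem[Coh85]{Coh85} P. M. Cohn, \emph{Free rings and their relations}, second edition, Academic Press, 1985.

\bibitem[CXWP26]{CXWP26} H. N. Chan, W. Xie, S. L. Wong and H. C. Po, \emph{Chern insulators as fixed points of entanglement renormalization}, arXiv:2611.37788.

\bibitem[DR15]{DR15} J. Dubail and N. Read, \emph{Tensor network trial states for chiral topological phases in two dimensions and a no-go theorem in any dimension}, Phys. Rev. B \textbf{92} (2015), 205307.

\bibitem[Hor98]{Hor98} I. Horv\'ath, \emph{Ginsparg--Wilson relation and ultralocality}, Phys. Rev. Lett. \textbf{81} (1998), 4063--4066.

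\bibitem[KM10]{KM10} E. Kapit and E. Mueller, \emph{Exact parent Hamiltonian for the quantum Hall states in a lattice}, Phys. Rev. Lett. \textbf{105} (2010), 215303.

\bibitem[Kub17]{Kub17} Y. Kubota, \emph{Controlled topological phases and bulk-edge correspondence},Commun. Math. Phys. \textbf{349} (2017), 493--525.

\bibitem[LM19]{LM19} Z. Li and R. S. K. Mong, \emph{Entanglement renormalization for chiral topological phases}, Phys. Rev. B \textbf{99} (2019), 241105.

\bibitem[LWL26]{LWL26} Y.-Q. Li, Y.-J. Wang, P.-H. Lin, B. Wang and Z.-D. Song, \emph{Stable topology in exactly flat bands}, arXiv:2603.12258.

\bibitem[Neu98]{Neu98} H. Neuberger, \emph{Exactly massless quarks on the lattice}, Phys. Lett. B \textbf{417} (1998), 141--144.

\bibitem[QHZ08]{QHZ08} X.-L. Qi, T. L. Hughes and S.-C. Zhang, \emph{Topological field theory of time-reversal invariant insulators}, Phys. Rev. B \textbf{78} (2008), 195424.

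\bibitem[Rea17]{Rea17} N. Read, \emph{Compactly supported Wannier functions and algebraic K-theory}, Phys. Rev. B \textbf{95} (2017), 115309.

\bibitem[SM16]{SM16} B. Swingle and J. McGreevy, \emph{Renormalization group constructions of topological quantum liquids and beyond}, Phys. Rev. B \textbf{93} (2016), 045127.

\bibitem[SR23]{SR23} P. Sathe and R. Roy, \emph{Topological triviality of flat Hamiltonians}, arXiv:2309.06487.

\bibitem[SS14]{SS14} T. Scaffidi and S. H. Simon, \emph{Exact solutions of fractional Chern insulators: interacting particles in the Hofstadter model at finite size}, Phys. Rev. B \textbf{90} (2014), 115132.

\bibitem[Sto66]{Sto66} T. G. Stockham, \emph{High-speed convolution and correlation}, AFIPS Conf. Proc. \textbf{28} (1966), 229--233.

\bibitem[Vid07]{Vid07} G. Vidal, \emph{Entanglement renormalization}, Phys. Rev. Lett. \textbf{99} (2007), 220405.

\bibitem[Wei13]{Wei13} C. A. Weibel, \emph{The K-book}, Grad. Stud. Math. \textbf{145}, Amer. Math. Soc., 2013.

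\bibitem[WW27]{WW27} E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis}, fourth edition, Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
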